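\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\bL}{\overline{L}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{The Capacity Region of the Arbitrarily Varying MAC:\\ On and Off the Symmetrizability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single-letter formula for the capacity region of the $K$-user arbitrarily varying multiple access channel (AVMAC) under input and state constraints, both for deterministic encoders and for encoders with local randomness. For two deterministic encoders, it holds for every state constraint except possibly one threshold value. It extends and corrects a theorem of Pereg and Steinberg. For a single user there is no exception: we prove that the capacity is zero when the state constraint equals the maximal symmetrization cost, as Csisz\'ar and Narayan conjectured in 1988. The analogous conjecture for two users is false. We exhibit a ternary channel whose capacity region at the threshold is a pentagon with non-empty interior.
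\end{abstract}

\section{Introduction}
The arbitrarily varying multiple access channel (AVMAC) describes several senders who share a medium with a jammer. The jammer knows their codebooks but not their messages. Jahn \cite{Jahn} computed the two-user capacity region without constraints, provided that it has an interior point. Gubner \cite{Gubner} found three symmetrizability conditions, each of which rules out an interior point, and Ahlswede and Cai \cite{AC} proved that there is no other obstruction. The rate available to one user when the other has zero capacity was left open \cite[Remark 9]{WB}.

Under cost constraints, the jammer may be unable to afford symmetrization. For a single user, Csisz\'ar and Narayan \cite{CN} found a threshold $L$ such that the capacity is positive when the jammer's budget $\Lambda$ is below $L$, and zero when it is above $L$. They conjectured that it is zero at $\Lambda=L$. This is known when the symmetrizers are deterministic \cite{CN}, and for the Gaussian channel \cite{CNG}. The general statement is sometimes quoted as known (e.g., in \cite{KK}), but we know of no proof, and \cite[Remark 11]{PS} lists it as open. For two users, Gubner and Hughes \cite{GH} determined the region when each encoder shares a key with the decoder. The work closest to ours is that of Pereg and Steinberg \cite{PS}, who gave a formula for the region without shared randomness. They allow a zero-rate sender to randomize locally, they exclude three values of $\Lambda$, and they conjecture that their formula persists at those values.

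Neighboring models include single-user channels with a fixed parameter sequence \cite{PS2}, list decoding under constraints \cite{ZJB}, Byzantine users \cite{SBDP}, and the classical-quantum AVMAC without constraints \cite{DWH}.

We prove three results. Theorem~\ref{th:boundary} is a converse that is valid on the threshold itself, and it settles the conjecture of Csisz\'ar and Narayan. Theorem~\ref{th:region} gives the capacity region for any number of users, with or without local randomness, and with a bounded time sharing alphabet. For two deterministic encoders it leaves out at most one value of $\Lambda$. Even with local randomness it differs from the formula in \cite{PS}, which we show by examples to be incorrect on the axes. Theorem~\ref{th:ternary} concerns the value that is left out. It gives two channels with the same symmetrization costs, such that at the threshold one has a full-dimensional capacity region and the other supports no communication. The first disproves the conjecture of Pereg and Steinberg. We do not obtain a general formula at this last value.

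\section{Definitions and Previous Results}
Alphabets are finite and logarithms are to base $2$. The users are indexed by $\mathcal K=[1:K]$. For $T\subseteq\mathcal K$, we write $T^c=\mathcal K\setminus T$, $x_T=(x_k)_{k\in T}$ and $R(T)=\sum_{k\in T}R_k$. We abbreviate $x=x_{\mathcal K}$. The standard estimates for types \cite[Chapter 2]{CK} are used freely.

\subsection{Channel Description}
An AVMAC is a kernel $W(y|x,s)$ that acts independently on each of $n$ letters. There are cost functions $\phi_k$ on $\mathcal X_k$ and $l$ on $\mathcal S$, each with minimum zero, and constraints $\Omega_k>0$ and $\Lambda>0$. Let $l(s_0)=0$ and $l_{\max}=\max_s l(s)$. Every transmitted sequence must satisfy $\sum_i\phi_k(x_{k,i})\le n\Omega_k$. A state sequence is \emph{admissible} if $\sum_i l(s_i)\le n\Lambda$.

\subsection{Coding}
In a code of length $n$, User $k$ has a message $M_k$ that is uniform on $[1:\sM_k]$, and the messages are independent. We consider two models. With \emph{deterministic encoders}, $X_k^n$ is a function of $M_k$. With \emph{local randomness}, $X_k^n$ may also depend on a random variable known only to Encoder $k$. The decoder estimates all the messages from $Y^n$. Let $P_e$ be its probability of error, averaged over the messages and maximized over admissible state sequences.

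\begin{definition}
A tuple $R=(R_k)$ is achievable if for every $\eps>0$ and all large $n$ there is a code with $\sM_k=\lceil 2^{nR_k}\rceil$ and $P_e\le\eps$. The capacity region is the closure of the set of achievable tuples. We denote it by $\mathbb C_{\rm det}$ or $\mathbb C_{\rm loc}$ according to the model, and by $\mathbb C$ in statements that apply to both.
\end{definition}

Our achievability proof for $\mathbb C_{\rm loc}$ uses randomness only at users of rate zero, and only at an arbitrarily small rate. The results on $\mathbb C_{\rm loc}$ therefore apply to the model of \cite[Remark 1]{PS}.

\subsection{Symmetrization Costs}
Let $A\neq\emptyset$ be the set of \emph{active} users, those with more than one message. Put $B=A$ for deterministic encoders and $B=\mathcal K$ for local randomness. The users outside $B$ send sequences that the jammer knows, and we write $z=x_{B^c}$. The groups of users that the jammer can profitably imitate form the family
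\[
\cT_A=\{T\subseteq B:\ T\cap A\ne\emptyset\}.
\]

\begin{definition}
For $T\in\cT_A$, let $\cJ_T(z)$ be the polytope of kernels $J(s|x_T)$ such that
\begin{equation}\label{eq:sym}
\sum_s W(y|x_T,x_{T^c},s)J(s|x_T')=\sum_s W(y|x_T',x_{T^c},s)J(s|x_T)
\end{equation}
for all $y,x_T,x_T'$ and all $x_{T^c}$ with $x_{B^c}=z$. When $B=\mathcal K$ we write $\cJ_T$.
\end{definition}

For $B=\mathcal K=\{1,2\}$, these are Gubner's three conditions. Let $\cP_A$ be the set of pmfs $P=P_U\prod_kP_{X_k|U}$, with $U$ finite and $P_U>0$, such that $\E\phi_k(X_k)\le\Omega_k$ for all $k$ and $X_{B^c}=z(U)$ is a function of $U$. With $\min\emptyset=+\infty$, define
\begin{align}
\tL_T(P)&=\sum_uP_U(u)\min_{J\in\cJ_T(z(u))}\sum_{x_T,s}P(x_T|u)J(s|x_T)l(s),\\
\Theta_A(P)&=\min_{T\in\cT_A}\tL_T(P),\qquad L_A=\sup_{P\in\cP_A}\Theta_A(P),\\
\sI_V(P,\lambda)&=\min_{q(s|u):\ \E\, l(S)\le\lambda}I_q(X_V;Y|X_{V^c},U),\qquad \sI_V(P)=\sI_V(P,\Lambda).
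\end{align}
The mutual information is evaluated under $P(u,x)q(s|u)W(y|x,s)$. The quantities $\sI_V$ are those of Gubner and Hughes \cite{GH}.

\subsection{Related Work}
For $K=1$, let $\Psi(P_X)=\min_{J\in\cJ_{\{1\}}}\sum_{x,s}P_X(x)J(s|x)l(s)$, and let $L$ be the maximum of $\Psi$ under the input constraint.

\begin{theorem}[see {\cite[Theorem 3]{CN}}]\label{th:CN}
The single-user capacity is zero if $L<\Lambda$. If $L>\Lambda$, it is positive and equals the maximum of $\sI_{\{1\}}(P_X)$ over all $P_X$ with $\E\phi_1(X)\le\Omega_1$ and $\Psi(P_X)\ge\Lambda$.
\end{theorem}

For $K=2$, let $L^*$, $L_1^*$ and $L_2^*$ be the separate suprema of $\tL_{\{1,2\}}$, $\tL_{\{1\}}$ and $\tL_{\{2\}}$ over $\cP_{\{1,2\}}$.\footnote{The display defining $L^*$ in \cite{PS} does not say that the inputs are conditionally independent, but the examples there evaluate it over independent inputs. Remark~\ref{rem:PSboundary} covers the other reading.} Theorem 8 of \cite{PS} assumes that none of them equals $\Lambda$, and asserts the following about $\mathbb C_{\rm loc}$.
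\begin{itemize}
\item If all three exceed $\Lambda$, the region is the union of the polytopes $\{R(V)\le\sI_V(P)\ \forall V\}$ over all $P$ with $\Theta_{\{1,2\}}(P)\ge\Lambda$.
\item If only $L_2^*$ is below $\Lambda$, the region is a segment of the $R_1$ axis. Without constraints, its length is $\min_q\max_{P_{X_1}P_{X_2}}I_q(X_1;Y|X_2)$. The case of $L_1^*$ is symmetric.
\item Otherwise, the region is $\{(0,0)\}$.
\end{itemize}
The conjecture in \cite[Remark 11]{PS} is that a threshold equal to $\Lambda$ acts like a threshold below $\Lambda$. In particular, $L^*=\Lambda$ would imply $\mathbb C_{\rm loc}=\{(0,0)\}$.

\section{Main Results -- The Boundary Case}
In the definition of $L_A$, the symmetrizer may depend on the input distribution. We compare this with the cost of one symmetrizer that serves all inputs,
\begin{equation}\label{eq:Lbar}
\bL_A=\min_{T\in\cT_A}\ \min_{\{J_z\in\cJ_T(z)\}_z}\ \max_{P_X}\ \sum_{x,s}P_X(x)J_{x_{B^c}}(s|x_T)l(s).
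\end{equation}
Here the maximum is over all \emph{joint} pmfs that meet the input constraints.

\begin{lemma}\label{lem:minimax}
We have $L_A\le\bL_A$, with equality if $|B|=1$.
\end{lemma}
\begin{proof}
For the inequality, use $J_{z(u)}$ in the definition of $\tL_T(P)$. Now let $|B|=1$, so that $T=B$. Every feasible $P_X$ gives an element of $\cP_A$ by setting $U=X_{B^c}$. If some $\cJ_T(z)$ is empty, a feasible $P_X$ of full support shows that $L_A=\infty$. Otherwise, the minimax theorem exchanges the last two operations in \eqref{eq:Lbar}, and the maximizing $P_X$ has $\Theta_A=\bL_A$.
\end{proof}

\begin{theorem}\label{th:boundary}
In either model, suppose that $\bL_A\le\Lambda$. Then there are constants $c>0$ and $\sM_0$ such that every code, of any length, with $\sM_k\ge\sM_0$ for $k\in A$ and $\sM_k=1$ for $k\notin A$, has $P_e\ge c$.
\end{theorem}

The proof is given in Appendix~\ref{app:boundary}. For one user, the minimax theorem gives $\bL_{\{1\}}=L$, and so Theorem~\ref{th:CN} is completed as follows.

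\begin{coro}\label{cor:CN}
The capacity of a single-user arbitrarily varying channel under constraints is zero when $L=\Lambda$. Hence it is positive if and only if $L>\Lambda$.
\end{coro}

\begin{remark}
On the boundary, a symmetrizing state sequence may be admissible with probability only about $1/2$. To confuse two codewords, the state sequences of both explanations of the output must be admissible together, and their costs can be perfectly anticorrelated. The proof shows that in any codebook, a fixed fraction of the pairs is free of this obstruction.
\end{remark}

\begin{remark}\label{rem:PSboundary}
For two users, the minimax theorem gives $\bL_A\le L_k^*$ whenever $k\in A$. Thus $L_k^*=\Lambda$ forces $R_k=0$, as conjectured in \cite{PS}. In the same way, if $L^*$ is redefined as a maximum over dependent inputs, then $L^*=\Lambda$ forces $R_1=R_2=0$. For $L^*$ as defined above this implication fails, by Theorem~\ref{th:ternary}.
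\end{remark}

\section{Main Results -- Capacity Region}
\begin{definition}
For $A\ne\emptyset$, let $\cR_A$ be the closure of
\begin{equation}\label{eq:RA}
\bigcup_{P\in\cP_A:\ \Theta_A(P)>\Lambda}
\left\{R\ge0:\ R_k=0\text{ for }k\notin A,\quad R(V)\le\sI_V(P)\text{ for }\emptyset\neq V\subseteq A\right\}.
\end{equation}
This set is empty if $L_A\le\Lambda$.
\end{definition}

\begin{theorem}\label{th:region}
In either model, suppose that no set $A$ satisfies $\Lambda=L_A<\bL_A$. Then
\begin{equation}\label{eq:main}
\mathbb C=\{0\}\cup\bigcup_{\emptyset\ne A\subseteq\mathcal K}\cR_A .
\end{equation}
The inclusion $\supseteq$ holds for every $\Lambda$. In \eqref{eq:RA} and in $L_A$, it suffices to take $|\mathcal U|\le2^{K+1}+K-1$.
\end{theorem}

The proof is given in Appendix~\ref{app:region}. By Lemma~\ref{lem:minimax}, a singleton $A$ is never exceptional for deterministic encoders. For two users, $\mathbb C_{\rm det}$ is therefore determined for every $\Lambda\ne L_{\{1,2\}}$.

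\begin{remark}
Formula \eqref{eq:main} departs from that of \cite{PS} in three ways. The threshold $L_A$ asks for one input distribution that makes all the costs large. Each coordinate face has its own region, because an inactive user need not be protected from imitation (Example~\ref{ex:axis}). Finally, the maximum over inputs stays outside the minimum over states (Example~\ref{ex:order}).
\end{remark}

The exception in Theorem~\ref{th:region} cannot be removed. Consider the channel with $\mathcal X_1=\mathcal X_2=\mathbb Z_3$ and no input constraints. A state $s=(\xi,\beta)$ consists of a forged input $\xi=(\xi_1,\xi_2)\in\mathbb Z_3^2$ and a tag $\beta\in\mathbb Z_3$. The output and the cost are
\begin{equation}\label{eq:ternary}
y=(\{x,\xi\},\beta),\qquad l(\xi,\beta)=\mathbf 1\{\xi_1=\xi_2\}+2\cdot\mathbf 1\{\xi_1+\xi_2=\beta\},
\end{equation}
where $\{x,\xi\}$ is an unordered set of one or two elements of $\mathbb Z_3^2$.

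\begin{theorem}\label{th:ternary}
The channel \eqref{eq:ternary} has $L_{\{1,2\}}=L^*=1$ and $L_1^*=L_2^*=\infty$. The following hold in both models.
\begin{enumerate}
\item For $\Lambda>1$, $\mathbb C=\{(0,0)\}$. For $\Lambda=1$,
\begin{equation}\label{eq:pentagon}
\mathbb C=\left\{R\ge0:\ R_1\le\log3-\tfrac29,\quad R_2\le\log3-\tfrac29,\quad R_1+R_2\le2\log3-\tfrac89\right\}.
\end{equation}
\item Add a fourth tag $*$ with $l(\xi,*)=1$ for all $\xi$. Then $\tL_T(P)$ is unchanged for every $T$ and every $P\in\cP_{\{1,2\}}$, but $\mathbb C=\{(0,0)\}$ for $\Lambda=1$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:ternary}. It uses codebooks that are not of constant composition. On average over the message pairs, the jammer can symmetrize at cost at most $1$. The codebooks are arranged so that, whatever the tag sequence, nearly all pairs cost slightly more than $1$ to forge. The rare remaining pairs are cheaper and account for the average.

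\subsection{Decoding Rule}
We describe a family of codes that serves for both theorems. Fix $A$, a pmf $P_U>0$, a map $z(u)$, and an integer $N$. For each $k\in B$, fix $N$ conditional pmfs $P^1_{X_k|U},\dots,P^N_{X_k|U}$. A vector of \emph{labels} $\ell\in[1:N]^B$ then specifies a pmf $P^\ell=P_U\prod_{k\in B}P^{\ell_k}_{X_k|U}$ with $X_{B^c}=z(U)$. Theorem~\ref{th:region} needs only $N=1$.

Choose sequences $u^n$ whose types converge to $P_U$, and conditional types given $u^n$ that converge to the $P^j_{X_k|U}$. User $k\in B$ has $\lceil2^{nr_k}\rceil$ codewords, where $r_k>0$. The index $m_k$ has label $\ell_k\equiv m_k\pmod N$, and $x_k^n(m_k)$ has the conditional type of that label. The other users send $z(u_i)$ at time $i$.

The rule below is that of Csisz\'ar and Narayan \cite{CN} and Ahlswede and Cai \cite{AC}, with coded time sharing as in \cite{PS}. The variables $U,X,X',S,Y$ are distributed as the joint type of $u^n,x^n(m),x^n(m'),s^n,y^n$, where $m=(m_k)_{k\in B}$.

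\begin{definition}[Decoder]\label{def:dec}
Fix $\eta>0$ and the received sequence $y^n$.
\begin{enumerate}
\item An admissible $s^n$ \emph{explains} $m$ if $D(P_{U,X,S,Y}\|P_U\times\prod_kP_{X_k|U}\times P_{S|U}\times W)\le\eta$. Let $\cL(y^n)$ be the set of tuples that have an explanation.
\item The pair $(m,s^n)$ \emph{withstands} $m'\ne m$ if $I(X,Y;X'_T|U,S)\le\eta$, where $T=\{k:m_k'\ne m_k\}$.
\end{enumerate}
A tuple $m$ is \emph{accepted} if it has an explanation $s^n$ such that $(m,s^n)$ withstands every other member of $\cL(y^n)$. The decoder outputs $m_A$ for an accepted tuple $m$, if there is one.
\end{definition}

\begin{lemma}[Unique Decoding]\label{lem:unique}
Let $N=1$ and $P=P^\ell$. Suppose that $\Theta_A(P)>\Lambda$ and that $P_{X_k|U}>0$ for all $k\in B$. If $\eta$ is small enough and $n$ is large enough, then any two accepted tuples agree on $A$.
\end{lemma}
The proof is given in Appendix~\ref{app:unique}.

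\subsection{Codebooks}
Codeword tuples that share a component are dependent. The proof of \cite[Lemma 11]{PS} treats them as independent, so we do not rely on it. We use moments instead, in the spirit of polynomial concentration \cite{KV}, a tool that Langberg \cite{Langberg} applied to single-user oblivious channels.

\begin{lemma}[Codebooks]\label{lem:codebook}
For every $\tau>0$ there is $\eta_0>0$ with the following property. Suppose that $0<\eta\le\eta_0$ and
\begin{equation}\label{eq:rates}
r(V)\le\max\Big\{\frac\eta2,\ \min_\ell\sI_V(P^\ell)-\tau\Big\}\qquad\text{for all }\emptyset\ne V\subseteq B.
\end{equation}
Then for all large $n$ there are codebooks such that, for every admissible $s^n$, the following both hold with probability at least $1-1/n$ when a uniformly chosen tuple $m$ is sent:
\begin{enumerate}
\item[(i)] $s^n$ explains $m$;
\item[(ii)] $(m,s^n)$ withstands every other member of $\cL(Y^n)$.
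\end{enumerate}
\end{lemma}
The proof is given in Appendix~\ref{app:codebook}.

\subsection{Examples}
The examples have two users and no input constraints.

\begin{example}\label{ex:axis}
Let $X_1,X_2,S$ be binary, $l(s)=s$ and $0<\Lambda<1$. The output is $(Y_1,Y_2)$, with $Y_2=X_2+S\in\{0,1,2\}$ and $Y_1=X_1\mathbf 1\{Y_2=0\}$. In \eqref{eq:sym}, a comparison of $x_2\ne x_2'$ forces $S$ to equal the forged symbol of User 2. A comparison of $x_1\ne x_1'$, with User 2 sending $0$, forces $S=1$. Hence $\tL_{\{2\}}=\Pr(X_2=1)$, $\tL_{\{1\}}=1$ and $\tL_{\{1,2\}}=\infty$. All three thresholds of \cite{PS} exceed $\Lambda$, so the formula there requires $\Pr(X_2=1)\ge\Lambda$. Taking $S\sim\text{Bernoulli}(\Lambda)$ shows that it gives $R_1\le(1-\Lambda)^2$. However, $X_2\equiv0$ and a uniform $X_1$ give $(1-\Lambda,0)\in\cR_{\{1\}}\subseteq\mathbb C$ in both models.
\end{example}

\begin{example}\label{ex:local}
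Let $X_1,X_2,S$ be binary and $Y=X_1+(X_2\oplus S)\in\{0,1,2\}$, with no state constraint. User 2 is symmetrized by $s=x_2'$. For each fixed $x_2$, User 1 is symmetrized by $s=x_1'\oplus x_2$. Thus $\mathbb C_{\rm det}=\{(0,0)\}$. With local randomness, a member of $\cJ_{\{1\}}$ or $\cJ_{\{1,2\}}$ that forges $x_1'=1$ would need $x_2\oplus S=1$ for both values of $x_2$, so these sets are empty. A uniform $X_1$ gives $H(X_1|Y,X_2)\le\Pr(Y=1)=1/2$, and a uniform $S$ gives an erasure channel of capacity $1/2$. Hence $\mathbb C_{\rm loc}=[0,\frac12]\times\{0\}$, and the two models differ.
\end{example}

\begin{example}\label{ex:order}
Let $X_1,X_2,S\in\mathbb Z_3$, with no state constraint. The output is $(X_2,\mathbf 1\{X_1=X_2\})$ if $S=X_2$, and an erasure otherwise. User 2 is symmetrized by $s=x_2'$. Taking $x_2=x_1\ne x_1'$ in \eqref{eq:sym} gives $J(x_1|x_1')=J(x_1|x_1)=0$ for all $x_1\ne x_1'$, so $\cJ_{\{1\}}=\emptyset$. A member of $\cJ_{\{1,2\}}$ must put $s=x_2'$, as one sees from $x_2\neq x_2'$, and it then fails for $x_2=x_2'=x_1\neq x_1'$. With $h$ the binary entropy function,
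\[
I_q(X_1;Y|X_2)=\sum_jq(j)P_{X_2}(j)\,h(P_{X_1}(j)).
\]
The min--max value given in \cite{PS} is $1/3$. By Corollary~\ref{cor:free} below, the capacity of User 1 with local randomness is $\max_{P_{X_1}P_{X_2}}\min_jP_{X_2}(j)h(P_{X_1}(j))$. This is less than $1/3$, since the three values $P_{X_1}(j)$ cannot all be $1/2$.
\end{example}

\subsection{Without Constraints}
Take $\phi_k\equiv0$ and $l\equiv0$. Every $\tL_T$ is then $0$ or $\infty$, so Theorem~\ref{th:region} has no exception, and the minimum over $q(s|u)$ separates over $u$. For two users with $\cJ_{\{1\}}=\cJ_{\{2\}}=\cJ_{\{1,2\}}=\emptyset$, we recover the region of \cite{Jahn,AC}. In the remaining cases, the answer to the question in \cite[Remark 9]{WB} depends on the model.

\begin{coro}\label{cor:free}
Without constraints, if one of $\cJ_{\{1\}},\cJ_{\{2\}},\cJ_{\{1,2\}}$ is non-empty, then $\mathbb C=([0,C_1]\times\{0\})\cup(\{0\}\times[0,C_2])$. Here $C_1$ is as follows, and $C_2$ is symmetric.
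\begin{enumerate}
\item With deterministic encoders, $C_1=\max_{x_2}\max_{P_{X_1}}\min_qI_q(X_1;Y|X_2=x_2)$ if $\cJ_{\{1\}}(x_2)=\emptyset$ for some $x_2$. Otherwise $C_1=0$.
\item With local randomness, $C_1=\max_{P_{X_1}P_{X_2}}\min_qI_q(X_1;Y|X_2)$ if $\cJ_{\{1\}}=\cJ_{\{1,2\}}=\emptyset$. Otherwise $C_1=0$.
\end{enumerate}
\end{coro}
In part 1 the maximum is over all $x_2$, because an arbitrarily small mass on one non-symmetrizable letter makes $\Theta_{\{1\}}$ infinite.

\appendices

\section{Proof of Theorem~\ref{th:boundary}}\label{app:boundary}
We begin with a coupled form of the symmetrization argument of Ericson \cite{Ericson} and Gubner \cite{Gubner}. Fix a code with active set $A$, and let $z^n$ be the input of the users outside $B$. Fix $T\in\cT_A$ and kernels $J_i\in\cJ_T(z_i)$ for $i\in[1:n]$. Let $(M_T',X_T'^n)$ be a copy of $(M_T,X_T^n)$ that is independent of all messages and inputs. Given all of these, draw independent triples $(S_i,S_i',Y_i)$ such that
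\begin{equation}\label{eq:coupling}
\begin{aligned}
(S_i,Y_i)&\sim J_i(s|X'_{T,i})\,W(y|X_{T,i},X_{T^c,i},s),\\
(S_i',Y_i)&\sim J_i(s|X_{T,i})\,W(y|X'_{T,i},X_{T^c,i},s).
\end{aligned}
\end{equation}
Such triples exist because, by \eqref{eq:sym}, the two laws have the same marginal on $Y_i$. When $X_{T,i}=X'_{T,i}$ the two laws coincide, and we take $S_i=S_i'$.

\begin{lemma}\label{lem:coupling}
$P_e\ge\frac12\Pr(M_T\ne M_T',\ S^n\text{ and }S'^n\text{ are both admissible})$.
\end{lemma}
\begin{proof}
The sequence $S^n$ is independent of the true messages and inputs. The jammer can use it when it is admissible, and use $(s_0,\dots,s_0)$ otherwise. Hence $P_e\ge\Pr(\hat M_T(Y^n)\ne M_T,\ S^n\text{ admissible})$. Exchanging the two copies gives $P_e\ge\Pr(\hat M_T(Y^n)\ne M'_T,\ S'^n\text{ admissible})$. Add the two bounds, and note that $\hat M_T$ cannot equal two different tuples.
\end{proof}

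\begin{lemma}\label{lem:sums}
Let $\mathcal F$ be a finite family of finitely supported laws on $\mathbb R$ with mean zero and positive variance. Let $\Sigma_j$ denote any sum of $j\ge0$ independent variables with laws in $\mathcal F$.
\begin{enumerate}
\item There is $p_0>0$ such that $\Pr(\Sigma_j\le0)\ge p_0$ for all such sums.
\item For each $t>0$ there are $p_1>0$ and $j_1\geq1$ such that $\Pr(\Sigma_j\le-t\sqrt j)\ge p_1$ whenever $j\ge j_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v>0$ be the least variance in $\mathcal F$, and let $\Phi$ be the standard normal distribution function. The Berry--Esseen theorem for independent summands \cite[Section XVI.5]{Feller} gives $\Pr(\Sigma_j\le-t\sqrt j)\ge\Phi(-t/\sqrt v)-O(j^{-1/2})$, with a constant depending only on $\mathcal F$. This proves part 2, and part 1 for large $j$. For bounded $j$, all the summands are negative with probability bounded away from zero.
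\end{proof}

Now let $T$ and $\{J_z\}$ attain $\bL_A\le\Lambda$, and put $J_i=J_{z_i}$. The family $\{J_z\}$ does not depend on the code or on $n$. Condition on the inputs, and write $\mathbf x=X_T^n$ and $\mathbf x'=X_T'^n$. The joint types of $(\mathbf x,X^n_{T^c})$ and $(\mathbf x',X^n_{T^c})$ meet the input constraints. By \eqref{eq:Lbar}, both $\sum_il(S_i)$ and $\sum_il(S_i')$ therefore have conditional mean at most $n\Lambda$. Let
\[
a_i=l(S_i)-\E\, l(S_i),\qquad b_i=l(S_i')-\E\, l(S_i'),
\]
and write $a(D)=\sum_{i\in D}a_i$ and $b(D)=\sum_{i\in D}b_i$. Both state sequences are admissible with conditional probability at least
\[
\pi=\Pr\big(a([1:n])\le0,\ b([1:n])\le0\big).
\]

Let $\sigma(\mathbf x)$ be the set of times $i$ at which $l(S)$ has positive variance under $J_i(\cdot|\mathbf x_i)$. Then $a_i=0$ outside $\sigma(\mathbf x')$ and $b_i=0$ outside $\sigma(\mathbf x)$. The other $a_i$ and $b_i$ have laws in a fixed finite family $\mathcal F$. Define the \emph{conflict set}
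\[
C(\mathbf x,\mathbf x')=\{i\in\sigma(\mathbf x)\cap\sigma(\mathbf x'):\ \mathbf x_i\ne\mathbf x_i'\}.
\]
If $\mathcal F$ is empty, then $\pi=1$ and Lemma~\ref{lem:coupling} finishes the proof. Otherwise, take $p_0$ from Lemma~\ref{lem:sums}, and set
\[
\nu=\prod_{k\in T}|\mathcal X_k|,\qquad\theta=\frac1{3(\nu+1)^2},\qquad t=l_{\max}\sqrt{2/p_0}.
\]
Apply part 2 of that lemma with $t\sqrt{2/\theta}$ to obtain $p_1$ and $j_1$, and put $w_1=\lceil2j_1/\theta\rceil$. Let $w=\max\{|\sigma(\mathbf x)|,|\sigma(\mathbf x')|\}$. Call the pair $(\mathbf x,\mathbf x')$ \emph{compatible} if
\[
C(\mathbf x,\mathbf x')=\emptyset,\qquad\text{or}\qquad w\ge w_1\ \text{ and }\ |C(\mathbf x,\mathbf x')|\le(1-\theta)w.
\]

\emph{Step 1: Compatible pairs have $\pi\ge\pi_0=\min\{p_0^3,\,p_0^2p_1/2\}$.}
By symmetry, assume that $w=|\sigma(\mathbf x')|$. Let $C$ be the conflict set, and let
\[
D=\{i\in\sigma(\mathbf x'):\mathbf x_i=\mathbf x_i'\},\qquad F=\sigma(\mathbf x)\setminus\sigma(\mathbf x'),\qquad F'=\sigma(\mathbf x')\setminus\sigma(\mathbf x).
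\]
These four sets are disjoint, and $a_i=b_i$ on $D$. Therefore
\begin{equation}\label{eq:split}
a([1:n])=a(C)+a(D)+a(F'),\qquad b([1:n])=b(C\cup F)+a(D).
\end{equation}
If $C=\emptyset$, the independent sums $b(F)$, $a(D)$ and $a(F')$ are all non-positive with probability at least $p_0^3$.

Otherwise $|D|+|F'|\ge\theta w$, so the larger of $D$ and $F'$ has at least $\theta w/2\ge j_1$ elements. Consider three events.
\begin{itemize}
\item The sum of the $a_i$ over the larger of $D,F'$ is at most $-t\sqrt w$. This has probability at least $p_1$.
\item The sum of the $a_i$ over the other set is at most $0$. This has probability at least $p_0$.
\item Both $b(C\cup F)\le0$ and $a(C)\le t\sqrt w$ hold. By Chebyshev's inequality, this has probability at least $p_0-l_{\max}^2/t^2=p_0/2$.
\end{itemize}
The events depend on disjoint sets of times, so they are independent. Together they make both sums in \eqref{eq:split} non-positive.

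\emph{Step 2: The pair $(X_T^n,X_T'^n)$ is compatible with probability at least $\gamma_0=\frac14\min\{\nu^{-2w_1},(\nu+1)^{-2}\}$.}
Call $\mathbf x$ light if $|\sigma(\mathbf x)|<w_1$, and heavy otherwise.

Suppose that $X_T^n$ is light with probability at least $1/2$. A uniformly random sequence $\mathbf v$ agrees with a given light $\mathbf x$ on $\sigma(\mathbf x)$ with probability at least $\nu^{-w_1}$. Hence there is a fixed $\mathbf v$ such that $X_T^n$ agrees with $\mathbf v$ on $\sigma(X_T^n)$ with probability at least $\nu^{-w_1}/2$. Two such sequences have no conflict, which gives the bound.

Suppose instead that $X_T^n$ is heavy with probability at least $1/2$. We claim that among any $\nu+1$ heavy sequences $\mathbf x^0,\dots,\mathbf x^\nu$, some two are compatible. Assume not, and let $w=|\sigma(\mathbf x^0)|$ be the largest of the $|\sigma(\mathbf x^j)|$. For $j\ge1$ we have $|C(\mathbf x^0,\mathbf x^j)|>(1-\theta)w$, and hence
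\[
|\sigma(\mathbf x^j)|>(1-\theta)w,\qquad|\sigma(\mathbf x^j)\setminus\sigma(\mathbf x^0)|<\theta w.
\]
For $1\le j<j'$, it follows that $C(\mathbf x^j,\mathbf x^{j'})$ has more than $(1-\theta)^2w\ge(1-2\theta)w$ elements, of which fewer than $\theta w$ lie outside $\sigma(\mathbf x^0)$. So each of the $\binom{\nu+1}2$ conflict sets misses fewer than $3\theta w$ elements of $\sigma(\mathbf x^0)$. By the choice of $\theta$, some time belongs to all of them. At that time the $\nu+1$ sequences have distinct letters from an alphabet of size $\nu$, which is impossible.

Apply the claim to $\nu+1$ independent samples conditioned to be heavy. By the union bound, two such samples are compatible with probability at least $1/\binom{\nu+1}2$, and Step 2 follows. (A similar passage from small sets of codewords to a constant fraction of tuples is used in \cite{ZJB}.)

Since $T\cap A\ne\emptyset$, we have $\Pr(M_T=M_T')\le1/\sM_0$. Lemma~\ref{lem:coupling} and the two steps give $P_e\ge\frac12\pi_0(\gamma_0-1/\sM_0)$. Take $\sM_0=\lceil2/\gamma_0\rceil$ and $c=\pi_0\gamma_0/4$. \qed

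\section{Proof of Lemma~\ref{lem:unique}}\label{app:unique}
The argument follows \cite{CN,AC}. Suppose that the claim fails along a sequence with $\eta\to0$ and $n\to\infty$. Let $m,m'$ be accepted with explanations $s^n,s'^n$, where $m_A\ne m_A'$. The set $T$ on which they differ belongs to $\cT_A$. Pass to a subsequence along which $T$ is fixed and the joint types converge. The limit $(U,X,X',S,S',Y)$ has $X'_{T^c}=X_{T^c}$. By Pinsker's inequality and continuity,
\[
P_{U,X,S,Y}=P\times P_{S|U}\times W,\qquad I(X,Y;X_T'|U,S)=0,\qquad\E\, l(S)\le\Lambda.
\]
The same relations hold with the primed and unprimed variables exchanged.

Let $Q_u(s|x_T')=P_{S|U,X_T'}(s|u,x_T')$ and $Q_u'(s|x_T)=P_{S'|U,X_T}(s|u,x_T)$. The two sets of relations give two expressions for the probability of $(x,x_T',y)$ given $u$. Each contains the factor $P(x|u)P(x_T'|u)$, which is positive whenever $x_{B^c}=z(u)$. Cancelling it yields
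\[
\sum_sW(y|x_T,x_{T^c},s)Q_u(s|x_T')=\sum_sW(y|x_T',x_{T^c},s)Q_u'(s|x_T).
\]
Exchange $x_T$ with $x_T'$ and combine the two identities. This shows that $(Q_u+Q_u')/2\in\cJ_T(z(u))$ for every $u$. Hence $\tL_T(P)\le\frac12(\E\, l(S)+\E\, l(S'))\le\Lambda$, a contradiction. \qed

\section{Proof of Lemma~\ref{lem:codebook}}\label{app:codebook}
Below, $p(n)$ denotes a polynomial that may change from line to line, and that does not depend on any sequence or type.

We first choose $\eta_0\le\tau$ so that, for $\eta\le\eta_0$ and large $n$, every $m'\in\cL(y^n)$ satisfies
\begin{equation}\label{eq:list}
\sum_{k\in V}H(X_k'|U)-H(X_V'|X'_{V^c},Y,U)\ge\min_\ell\sI_V(P^\ell)-\frac\tau2\qquad\text{for all }\emptyset\neq V\subseteq B.
\end{equation}
This is possible by compactness. As $\eta\to0$ and $n\to\infty$, every limit of the joint types of $m'$ and its explanation has the form $P^\ell\times q\times W$ with $\E\, l(S)\le\Lambda$. For such a limit, the left side of \eqref{eq:list} equals $I_q(X_V;Y|X_{V^c},U)$.

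Draw all codewords independently and uniformly from their conditional type classes.

\subsection*{Step 1: Counting competitors}
Let $T\subseteq B$ be non-empty, and let $Q$ be a joint type of $(U,X_T',S)$. For $V\subseteq T$, define
\[
F_V(Q)=\sum_{k\in V}H(X_k'|U)-H(X_V'|X'_{T\setminus V},U,S),\qquad E(Q)=\max_{V\subseteq T}\,[r(V)-F_V(Q)].
\]
Both $F_\emptyset$ and $r(\emptyset)$ are zero, and every $F_V$ is non-negative. Let $\Sigma(Q,s^n)$ be the number of tuples $m_T'$ for which $(u^n,x_T^n(m_T'),s^n)$ has type $Q$.

Fix an integer $\nu$, and expand $\Sigma(Q,s^n)^\nu$ as a sum over $\nu$ tuples $m^1,\dots,m^\nu$. Let $V_j$ be the set of users whose index in $m^j$ does not occur in an earlier tuple. Given the earlier tuples and $V_j=V$, there are at most $(2\nu)^K2^{nr(V)}$ choices of $m^j$. Given the earlier codewords, each choice has type $Q$ with probability at most $p(n)2^{-nF_V(Q)}$. Indeed, at most $2^{nH(X_V'|X'_{T\setminus V},U,S)}$ values of the new codewords give type $Q$, and each has probability at most $p(n)2^{-n\sum_{k\in V}H(X_k'|U)}$. Summing successively over the tuples gives
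\[
\E\,\Sigma(Q,s^n)^\nu\le\big(p(n)2^{nE(Q)}\big)^\nu.
\]
Take $\nu>4\eta^{-1}\log|\mathcal S|$. By Markov's inequality and the union bound, the event $\mathcal G$ that
\begin{equation}\label{eq:count}
\Sigma(Q,s^n)\le2^{n(E(Q)+\eta/4)}\qquad\text{for all }T,\ Q,\ s^n
\end{equation}
has probability tending to $1$.

\subsection*{Step 2: One transmission}
Fix an admissible $s^n$. Call $m'\in\cL(y^n)\setminus\{m\}$ a \emph{witness} if $(m,s^n)$ does not withstand it. Let $T$ be the set on which $m'$ differs from $m$, and let $Q$ be the type of $(u^n,x_T^n(m_T'),s^n)$. We claim that every witness satisfies
\begin{equation}\label{eq:witness}
I(X,Y;X_T'|U,S)\ge E(Q)+\eta/2.
\end{equation}
Let $V$ attain the maximum in $E(Q)$. If $r(V)\le\eta/2$, then $E(Q)\le\eta/2$, and \eqref{eq:witness} holds because its left side exceeds $\eta$. Otherwise, \eqref{eq:rates} gives $r(V)\le\min_\ell\sI_V(P^\ell)-\tau$. Since $X'_{V^c}$ is a function of $(X'_{T\setminus V},X)$,
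\begin{align*}
I(X,Y;X_T'|U,S)+F_V(Q)
&\ge I(X,Y;X_V'|X'_{T\setminus V},U,S)+F_V(Q)\\
&=\sum_{k\in V}H(X_k'|U)-H(X_V'|X'_{T\setminus V},X,Y,U,S)\\
&\ge\sum_{k\in V}H(X_k'|U)-H(X_V'|X'_{V^c},Y,U)\ \ge\ r(V)+\tau/2,
\end{align*}
where the last step uses \eqref{eq:list}. As $\eta\le\tau$, the claim follows.

Now fix a subcollection $\mathcal C'$ of the codewords that satisfies \eqref{eq:count}, and a tuple $m$ none of whose indices belongs to $\mathcal C'$. Draw $x^n(m)$ and then $Y^n$. Let $\mathcal B$ be the event that (i) fails, or that \eqref{eq:witness} holds for some $T$ and some $m_T'$ with all its indices in $\mathcal C'$.

The probability that (i) fails is at most $p(n)2^{-n\eta}$, by the standard bound on the probability of a joint type. Next, the law of $(x^n(m),Y^n)$ is invariant under the permutations of time that fix $(u^n,s^n)$. For fixed $m_T'$, any given joint type therefore has probability at most $p(n)2^{-nI(X,Y;X_T'|U,S)}$. So \eqref{eq:witness} has probability at most $p(n)2^{-n(E(Q)+\eta/2)}$. Summing over $T$, $Q$ and $m_T'$ with the help of \eqref{eq:count} gives
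\begin{equation}\label{eq:single}
\Pr(\mathcal B)\le p(n)2^{-n\eta/4}.
\end{equation}

\subsection*{Step 3: All state sequences}
Let $e(s^n)$ be the probability, given the codebooks, that (i) or (ii) fails. Let $h$ be an integer, and now put $\nu=2(2K+1)h$. Then $e(s^n)^\nu$ is the probability that $\nu$ independent transmissions, with independent tuples $m^1,\dots,m^\nu$, all fail.

Call $j$ repeated if $m^j_k=m^{j'}_k$ for some user $k$ and some $j'<j$. With $r_{\min}=\min_{k\in B}r_k$, the probability that at least $\nu/2$ indices are repeated is at most $2^\nu(K\nu2^{-nr_{\min}})^{\nu/2}$.

Suppose that fewer are repeated and that all the transmissions fail. At least $(2K+1)h$ of the tuples are pairwise disjoint. For each of these that fails (ii), choose a witness. Draw an edge $j\to j'$ between two of these tuples if the witness of $j$ uses an index of $m^{j'}$. Every out-degree is at most $K$, so every subgraph has a vertex of degree at most $2K$. The graph is therefore $(2K+1)$-colorable, and it has an independent set $\mathcal H$ of size $h$. Let $\mathcal C'$ consist of all codewords except those of the tuples in $\mathcal H$. By Step 2, the event $\mathcal B$ relative to $\mathcal C'$ occurs in each of the $h$ transmissions in $\mathcal H$.

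Now fix a set $\mathcal H$ of size $h$, and condition on tuples that are pairwise disjoint on $\mathcal H$. Condition also on the corresponding $\mathcal C'$. The $h$ transmissions are then independent, and on $\mathcal G$ the collection $\mathcal C'$ satisfies \eqref{eq:count}. By \eqref{eq:single} and a union bound over $\mathcal H$,
\[
\E\big[\mathbf 1_{\mathcal G}\,e(s^n)^\nu\big]\le2^\nu\big(K\nu2^{-nr_{\min}}\big)^{\nu/2}+2^\nu\big(p(n)2^{-n\eta/4}\big)^h.
\]
For a large enough constant $h$, this is at most $(2|\mathcal S|)^{-n}$ for all large $n$. By Markov's inequality, the probability that $\mathcal G$ holds and $e(s^n)>1/n$ for some admissible $s^n$ is at most $n^\nu2^{-n}$. Since $\Pr(\mathcal G)\to1$, the required codebooks exist. \qed

\section{Proof of Theorem~\ref{th:region}}\label{app:region}
We need two estimates. Let $0<\lambda'\le\lambda$. Mix an optimal $q$ for the budget $\lambda$ with the point mass at $s_0$. Since mutual information is convex in the channel,
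\begin{equation}\label{eq:cont}
\sI_V(P,\lambda')\le\sI_V(P,\lambda)+(1-\lambda'/\lambda)\log|\mathcal Y|.
\end{equation}
Next, let $P,P^\circ\in\cP_A$ and $0<\theta<1$. Let $P_\theta\in\cP_A$ follow $P$ with probability $1-\theta$ and $P^\circ$ with probability $\theta$, using disjoint alphabets for $U$. Then $\Theta_A(P_\theta)\ge(1-\theta)\Theta_A(P)+\theta\,\Theta_A(P^\circ)$. A jammer facing $P_\theta$ can spend at most $\Lambda/(1-\theta)$ per letter on the first part. Hence, by \eqref{eq:cont},
\begin{equation}\label{eq:mix}
\sI_V(P_\theta)\ge(1-\theta)\,\sI_V\Big(P,\frac\Lambda{1-\theta}\Big)\ge\sI_V\big(P,(1-\theta)\Lambda\big)-3\theta\log|\mathcal Y|.
\end{equation}

\subsection{Achievability Proof}
Let $\Theta_A(P)>\Lambda$. Mix $P$ slightly with a pmf under which all users send zero-cost letters, so that the input constraints become strict. Then, for $k\in B$, mix each $P_{X_k|U=u}$ slightly with the uniform pmf. By \eqref{eq:mix} and continuity, these changes preserve $\Theta_A>\Lambda$ and lower each $\sI_V$ by an arbitrarily small amount. Since $\mathbb C$ is closed, we may assume that the input constraints are strict and that $P_{X_k|U}>0$ for $k\in B$.

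For $k\in A$ we then have $\sI_{\{k\}}(P)>0$. Otherwise there is a $q$ of cost at most $\Lambda$ for which $\sum_sq(s|u)W(y|x,s)$ does not depend on $x_k$ when $x_{B^c}=z(u)$. Then $q(\cdot|u)\in\cJ_{\{k\}}(z(u))$, contradicting $\Theta_A(P)>\Lambda$. By the chain rule, $\sI_V(P)$ is non-decreasing in $V$. It therefore suffices to achieve tuples $R$ with support $A$ such that, for some $\tau>0$, $R(V)\le\sI_V(P)-2\tau$ for all non-empty $V\subseteq A$.

\emph{Codebook Generation}: Take $N=1$ and $\eta\le\tau$ small enough for Lemmas~\ref{lem:unique} and~\ref{lem:codebook}. Let $r_k=R_k$ for $k\in A$, and $r_k=\eta/(2K)$ for $k\in B\setminus A$. If $V\cap A=\emptyset$, then $r(V)\le\eta/2$. Otherwise, $r(V)\le R(V\cap A)+\eta/2\le\sI_V(P)-\tau$. So \eqref{eq:rates} holds, and we use the codebooks of Lemma~\ref{lem:codebook}. For large $n$ they meet the input constraints.

\emph{Encoding}: A user in $A$ sends the codeword of its message. A user in $B\setminus A$ sends a uniformly chosen codeword. For deterministic encoders there is no such user.

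\emph{Decoding}: Apply Definition~\ref{def:dec}.

\emph{Analysis of Probability of Error}: By Lemma~\ref{lem:codebook}, the transmitted tuple is accepted with probability at least $1-1/n$. By Lemma~\ref{lem:unique}, the output is then correct. \qed

\subsection{Converse Proof}
Let $R$ be achievable with support $A\ne\emptyset$, and take codes with $P_e\to0$. Let $P_n\in\cP_A$ be the pmf in which $U$ is uniform on $[1:n]$ and $P_{X_k|U=i}$ is the law of $X_{k,i}$.

Fix $0<\theta<1$, and let $q(s|i)$ have average cost at most $(1-\theta)\Lambda$. Independent states $S_i\sim q(\cdot|i)$ are inadmissible with probability at most $l_{\max}^2/(n\theta^2\Lambda^2)$. The error probability under these states is thus at most some $\eps_n\to0$ that does not depend on $q$. For $\emptyset\neq V\subseteq A$, Fano's inequality and memorylessness give
\[
(1-\eps_n)nR(V)-1\le I(M_V;Y^n|X_{V^c}^n)\le\sum_iI(X_{V,i};Y_i|X_{V^c,i})=nI_q(X_V;Y|X_{V^c},U).
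\]
Minimizing over $q$, we obtain
\begin{equation}\label{eq:fano}
R(V)\le\sI_V\big(P_n,(1-\theta)\Lambda\big)+o(1).
\end{equation}

Next we show that
\begin{equation}\label{eq:liminf}
\liminf_{n}\Theta_A(P_n)\ge\Lambda.
\end{equation}
Suppose that $\tL_T(P_n)\le\Lambda-\delta$ for some $T\in\cT_A$, some $0<\delta<\Lambda$, and infinitely many $n$. Use the minimizing kernels $J_i$ in \eqref{eq:coupling}. The random variable $\frac1n\sum_{i,s}J_i(s|X_{T,i})l(s)$ has mean $\tL_T(P_n)$. By Markov's inequality, it is at most $\Lambda-\delta/2$ with probability at least $\delta/(2\Lambda)$. The same holds independently for $X_T'^n$. When both events occur, Chebyshev's inequality shows that each of $S^n$ and $S'^n$ is inadmissible with conditional probability at most $4l_{\max}^2/(n\delta^2)$. By Lemma~\ref{lem:coupling},
\[
2P_e\ge\Big(\frac\delta{2\Lambda}\Big)^2-2^{-nR(T)}-\frac{8l_{\max}^2}{n\delta^2}.
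\]
Since $R(T)>0$, this contradicts $P_e\to0$ and proves \eqref{eq:liminf}.

Thus $L_A\ge\Lambda$. If $L_A=\Lambda$, then $\bL_A=\Lambda$ by the hypothesis and Lemma~\ref{lem:minimax}, and Theorem~\ref{th:boundary} contradicts $P_e\to0$. So there is $P^\circ\in\cP_A$ with $\Theta_A(P^\circ)>\Lambda$. Let $P_{n,\theta}$ be the mixture of $P_n$ and $P^\circ$ defined above, and put $\eps=3\theta\log|\mathcal Y|+\theta$. For large $n$, \eqref{eq:liminf} gives $\Theta_A(P_{n,\theta})>\Lambda$, while \eqref{eq:mix} and \eqref{eq:fano} give $R(V)\le\sI_V(P_{n,\theta})+\eps$. Hence $(\max\{R_k-\eps,0\})_k\in\cR_A$. Letting $\theta\to0$ shows that $R\in\cR_A$. The right side of \eqref{eq:main} is closed, so the converse follows. \qed

\subsection{Cardinality Bound}
Fix $P\in\cP_A$. The minimization defining $\sI_V(P)$ is convex, and it is strictly feasible because $l(s_0)=0<\Lambda$. By Lagrange duality there is $\mu_V\ge0$ such that $\sI_V(P)=\sum_uP_U(u)g_V(u)$, where
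\[
g_V(u)=\min_{q(s)}\big[I_q(X_V;Y|X_{V^c},U=u)+\mu_V(\E_ql(S)-\Lambda)\big].
\]
By weak duality, a change of $P_U$ that preserves the mean of $g_V$ does not decrease $\sI_V$. We also preserve the $K$ input costs and each finite $\tL_T$. If $\tL_T$ is infinite, we preserve the probability that $\cJ_T(z(U))=\emptyset$ instead. These are at most $2(2^K-1)+K$ linear conditions on $P_U$, so Carath\'eodory's theorem gives the bound. \qed

\section{Proof of Theorem~\ref{th:ternary}}\label{app:ternary}
Since $\mathbb C_{\rm det}\subseteq\mathbb C_{\rm loc}$, we prove the converses with local randomness and achievability with deterministic encoders.

\subsection{Thresholds}
Let $J\in\cJ_{\{1,2\}}$ and $x\ne x'$. The output on the right side of \eqref{eq:sym} contains $x'$, so $J(\cdot|x')$ puts $\xi=x'$ with probability $1$. The tag is visible, so its law does not depend on $x'$. Conversely, every kernel of this form is a symmetrizer. A member of $\cJ_{\{1\}}$ would need $\xi=(x_1',x_2)$ for every $x_2$, so $\cJ_{\{1\}}=\emptyset$. Likewise $\cJ_{\{2\}}=\emptyset$.

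Let $\omega=e^{2\pi\sqrt{-1}/3}$. For independent inputs, put $a=\E\omega^{X_1}$ and $b=\E\omega^{X_2}$. The identity $\mathbf 1\{j=0\}=\frac13(1+2\,\mathrm{Re}\,\omega^j)$ on $\mathbb Z_3$ gives
\begin{equation}\label{eq:fourier}
\E\, l(X,\beta)=1+\tfrac23\mathrm{Re}(a\bar b)+\tfrac43\mathrm{Re}(\omega^{-\beta}ab).
\end{equation}
Some $\beta$ has $\mathrm{Re}(\omega^{-\beta}ab)\le-|ab|/2$. So the minimum of \eqref{eq:fourier} over $\beta$ is at most $1$, with equality for uniform inputs. This proves the stated values of the thresholds.

With local randomness, $\{1,2\}\in\cT_A$ for every $A$, so $L_A\le1$. Theorem~\ref{th:region} then gives $\mathbb C=\{(0,0)\}$ for $\Lambda>1$.

With the tag $*$, the symmetrizers have the same description. The minimum over tags is unchanged, because it was already at most $1$. The symmetrizer with the constant tag $*$ shows that $\bL_A\le1$ for every $A$. Part 2 now follows from Theorem~\ref{th:boundary}.

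\subsection{Converse Proof for $\Lambda=1$}
For uniform inputs and any state distribution,
\begin{equation}\label{eq:equiv}
H(X|Y)\le\Pr(X\ne\xi)=\tfrac89,\qquad H(X_1|Y,X_2)\le\Pr(X_2=\xi_2,\ X_1\ne\xi_1)=\tfrac29.
\end{equation}
The same bound holds for User 2. Equality holds when $S$ is uniform, and that distribution has cost $1$. Under it, the channel is invariant under permutations of the nine inputs, and for fixed $x_2$, under permutations of $x_1$. By concavity, uniform inputs then maximize all three mutual informations. Thus, for every $P$, $\sI_V(P)$ is at most the corresponding bound in \eqref{eq:pentagon}. Inequality \eqref{eq:fano} did not use the hypothesis of Theorem~\ref{th:region}. Together with \eqref{eq:cont} and $\theta\to0$, it gives the converse.

\subsection{Achievability Proof for $\Lambda=1$}
Fix $\eps>0$ and a pair $R$ with positive entries that satisfies each bound in \eqref{eq:pentagon} with slack at least $2\tau>0$.

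\emph{Codebook Generation}: Choose $d$, and then $N_0$, so that $32\cdot4^{-d}+d/N_0\le\eps/2$. Put $N=N_0^d$ and identify the labels with $[1:N_0]^d$. Let
\[
G=\Big(\frac2{N_0}\mathbf 1\mathbf 1^{\mathsf T}-I\Big)^{\otimes d},\qquad t=\frac{2^d}N.
\]
The matrix $G$ is real, symmetric and orthogonal, being a tensor power of a reflection. Its entry $G_{\ell_1\ell_2}$ equals $t$ when $\ell_1$ and $\ell_2$ differ in all $d$ coordinates. This holds for all but a fraction at most $d/N_0$ of the pairs.

Let $U=(U_j)_{j=1}^N$ have independent entries, uniform on $\{1,\omega,\omega^2\}$. For $0<\kappa<1/(2\sqrt N)$, define
\[
a_{\ell_1}(U)=\kappa U_{\ell_1},\qquad b_{\ell_2}(U)=\kappa\sum_jG_{j\ell_2}U_j.
\]
Both have modulus less than $1/2$. Hence
\[
P^{\ell_1}_{X_1|U}(x|u)=\tfrac13\big(1+2\,\mathrm{Re}(a_{\ell_1}(u)\omega^{-x})\big),\qquad
P^{\ell_2}_{X_2|U}(x|u)=\tfrac13\big(1+2\,\mathrm{Re}(b_{\ell_2}(u)\omega^{-x})\big)
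\]
are strictly positive pmfs, with $\E[\omega^{X_1}|U]=a_{\ell_1}(U)$ and $\E[\omega^{X_2}|U]=b_{\ell_2}(U)$. They tend to the uniform pmf as $\kappa\to0$. By \eqref{eq:equiv} and continuity, we can fix $\kappa$ so that $R(V)\le\sI_V(P^\ell)-\tau$ for all $V\neq\emptyset$ and all $\ell$. We use the codebooks of Lemma~\ref{lem:codebook} with $A=B=\{1,2\}$ and $r=R$. The value of $\eta$ is chosen below.

\emph{Decoding}: Output the member of $\cL(y^n)$ if there is exactly one.

\emph{Analysis of Probability of Error}: Suppose that the tag is independent of $X$ given $U$, and let $\gamma(u)=\E[\omega^{-\beta}|U=u]$. Define the symmetric matrix $\Gamma_{jj'}=\E[\gamma(U)U_jU_{j'}]$. Since $\E[U_j\bar U_{j'}]=\mathbf 1\{j=j'\}$, equation \eqref{eq:fourier} shows that under $P^\ell$,
\begin{equation}\label{eq:labelcost}
\E\, l(X,\beta)=c_\ell(\gamma):=1+\kappa^2\Big(\tfrac23G_{\ell_1\ell_2}+\tfrac43\mathrm{Re}\,(\Gamma G)_{\ell_1\ell_2}\Big).
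\end{equation}
The monomials $U_jU_{j'}$ with $j\le j'$ are distinct characters of $\mathbb Z_3^N$, so they are orthonormal. As $|\gamma|\le1$, Bessel's inequality gives $\|\Gamma G\|_F^2=\|\Gamma\|_F^2\le2$. Therefore, at most $32/t^2=32\cdot4^{-d}N^2$ entries of $\Gamma G$ have modulus greater than $t/4$. It follows that for every $\gamma$ with $|\gamma|\le1$, all but a fraction at most $\eps/2$ of the label pairs satisfy
\begin{equation}\label{eq:good}
c_\ell(\gamma)\ge1+\kappa^2t/3.
\end{equation}

Given $s^n$, let $\gamma_n(u)$ be the average of $\omega^{-\beta_i}$ over the times $i$ with $u_i=u$. Call $m$ \emph{good} if its labels satisfy \eqref{eq:good} for $\gamma_n$. We claim the following for small $\eta$ and large $n$: if $m$ is good and $s^n$ explains $m$, then $(m,s^n)$ withstands no other member of $\cL(y^n)$.

Suppose not, along a sequence with $\eta\to0$ and $n\to\infty$. Let $m'\in\cL(y^n)$ be withstood, and let $s'^n$ explain it. As in Appendix~\ref{app:unique}, fix $T$ and the labels along a subsequence, and pass to a limit of the joint types. Write $S=(\xi,\beta)$ and $S'=(\xi',\beta')$ in the limit. Then:
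\begin{itemize}
\item $(U,X)\sim P^\ell$, and given $U$, the pair $X$ has full support and is independent of $(S,X_T')$;
\item $\{X,\xi\}=\{X',\xi'\}$ and $\beta=\beta'$ with probability $1$;
\item $\E\, l(S')\le1$, and \eqref{eq:good} holds for $\gamma(u)=\E[\omega^{-\beta}|U=u]$.
\end{itemize}
If $T=\{1\}$, then with positive probability $X_1\ne X_1'$ and $X_2\ne\xi_2$. On this event $X'=(X_1',X_2)\notin\{X,\xi\}$, which is impossible. The case $T=\{2\}$ is the same. So $T=\{1,2\}$. Given any value of $(U,S,X')$, we have $X\ne X'$ with positive probability, and this forces $X'=\xi$. Hence $\xi'=X$ and $S'=(X,\beta)$ with probability $1$. By \eqref{eq:labelcost} and \eqref{eq:good}, $\E\, l(S')=c_\ell(\gamma)>1$. This contradiction proves the claim.

Fix $\eta\le\eta_0$ small enough for the claim, and let $s^n$ be admissible. If the transmitted pair $m$ is good and (i) and (ii) of Lemma~\ref{lem:codebook} hold, then $\cL(Y^n)=\{m\}$. The labels are asymptotically uniform, so $P_e\le\eps/2+o(1)$. Thus $R$ is achievable, and taking the closure gives \eqref{eq:pentagon}. \qed

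\end{document}
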